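\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,bm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newcommand{\re}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\pt}{\partial}
\newcommand{\cH}{\mathcal H}
\newcommand{\har}{\mathrm{har}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\rot}{rot}

\begin{document}

\title[A short proof of the Helmholtz-Weyl decomposition]
{A short proof of the $L^r$-Helmholtz-Weyl decomposition in three dimensional exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hieber, Kozono, Seyfert, Shimizu and Yanagisawa proved that every $L^r$-vector field on a smooth exterior domain in $\re^3$, $1<r<\infty$, has the form
$$
\bm u=\bm h+\rot\bm w+\nabla p,
$$
where the harmonic field $\bm h$ may be required to be either tangential or normal to the boundary. We give a short proof of both decompositions, including the estimates, the uniqueness assertions and the thresholds $r=3/2$ and $r=3$. The potentials are constructed in the whole space and then corrected by scalar harmonic functions. Uniqueness follows from existence for the conjugate exponent. The only elliptic $L^r$-theory quoted is that of the scalar Laplacian in $\re^3$ and in bounded domains.
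\end{abstract}

\maketitle

\section{Introduction}

The splitting of a vector field into a gradient, a curl and a harmonic remainder is the three dimensional form of the Hodge decomposition. In $L^2$ it rests on orthogonal projection. Nonlinear problems such as the Navier-Stokes equations call for it in $L^r$, where other tools are needed.

The Helmholtz decomposition $\bm u=\bm v+\nabla p$ in $L^r$, with $\bm v$ solenoidal and tangential to the boundary, can be found in Fujiwara-Morimoto \cite{FM} for bounded domains, and in Miyakawa \cite{Mi} and Simader-Sohr \cite{SS1} for exterior domains. The finer decomposition
\begin{equation}\label{eq:dec}
\bm u=\bm h+\rot\bm w+\nabla p
\end{equation}
was obtained for bounded domains by Kozono-Yanagisawa \cite{KY}; see also Amrouche-Seloula \cite{AS}. For exterior domains, vector potentials and decompositions in weighted spaces were studied by Girault \cite{Gi}, Pauly \cite{Pa} and Louati-Meslameni-Razafison \cite{LMR}.

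Hieber, Kozono, Seyfert, Shimizu and Yanagisawa \cite{HKSSY} established \eqref{eq:dec} in exterior domains for all $1<r<\infty$, with potentials in homogeneous Sobolev spaces. They find $\bm w$ by solving a boundary value problem for the system $\rot\rot\bm w=\rot\bm u$. To do so they transfer the variational inequalities of \cite{KY} to the exterior domain, determine the kernel and the range of the resulting operators by a bootstrap in $r$, and pass through $L^2$ to show that $\dive\bm w=0$. For $p$ they rely on the theory of the weak Dirichlet and Neumann problems in exterior domains.

Our purpose is to prove the same theorems without solving any boundary value problem for a system, and without any inequality that bounds $\nabla\bm w$ by $\dive\bm w$ and $\rot\bm w$ in a domain. The main step is as follows. Let $K$ be the obstacle, and let $\bm v$ be solenoidal and tangential to the boundary. Its extension by zero is the curl of a field $\bm A$ on $\re^3$, and $\rot\bm A=\bm 0$ in $K$. If $\bm A$ is a gradient in $K$, one scalar Dirichlet problem turns $\bm A$ into the required potential. The obstructions are the circulations of $\bm A$ along finitely many loops $\gamma_l\subset K$, and these are given by
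\begin{equation}\label{eq:idea}
\oint_{\gamma_l}\bm A\cdot d\bm y=\int_\Om\bm v\cdot\bm h_l\,dx .
\end{equation}
Here $\bm h_l$ is the magnetic field of a unit current in $\gamma_l$, made tangential by subtracting a gradient. The fields $\bm h_l$ are smooth and $O(|x|^{-3})$. Hence one and the same finite dimensional projection removes the obstructions for every $r$. For the other boundary condition, fluxes and capacitary potentials take the place of circulations and currents.

The individual devices are classical. Constructing a vector potential by extension to $\re^3$ and correction by a gradient is the method of Girault-Raviart \cite[Chapter I, \S3]{GR}; see also \cite{ABDG,AS}. Harmonic fields are generated from currents in the complement in Cantarella-DeTurck-Gluck \cite{CDG} and in Alonso Rodr\'{\i}guez-Bertolazzi-Ghiloni-Valli \cite{ABGV}, and \eqref{eq:idea} is the reciprocity law of magnetostatics. Duality between $L^r$ and $L^{r'}$ is a standard tool for the Helmholtz decomposition. Our contribution is to show that these devices yield the theorems of \cite{HKSSY} in full. No result of \cite{HKSSY} or \cite{KY} is used. The exterior Helmholtz decomposition and the finite dimensionality of the spaces of harmonic fields \cite{HKSSY2} are not assumed either; both come out of the proof.

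Section 2 contains the statements. In Section 3 we collect the scalar tools and three orthogonality relations. The vector and the scalar potentials are constructed in Sections 4 and 5, and the theorems are deduced in Section 6.

\section{Results}

\noindent
{\bf Assumption.} $\Om\subset\re^3$ is a connected open set with $C^\infty$-boundary whose complement is compact and not empty.

\medskip
Let $K_1,\dots,K_L$ be the components of $K\equiv\re^3\setminus\overline\Om$. Then $\pt\Om$ is the disjoint union of the surfaces $\Gamma_i\equiv\pt K_i$, and $\bm\nu$ denotes its unit normal pointing out of $\Om$. We may suppose that $0\in K$. We fix a ball $B_R=\{|x|<R\}$ containing $\overline K$ and put $D\equiv\Om\cap B_R$.

Throughout, $1<r<\infty$ and $1/r+1/r'=1$. If $r<3$, then $1/r_*=1/r-1/3$. We write $(\cdot,\cdot)$ and $(\cdot,\cdot)_{\re^3}$ for the integral pairings over $\Om$ and $\re^3$, and use the same symbols for spaces of scalar and of vector valued functions. For $G=\Om$ or $G=\re^3$ let
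$$
\dot H^{1,r}(G)\equiv\{f\in L^r_\loc(\overline G);\ \nabla f\in L^r(G)\}.
$$
We do not factor out the constants. The space $\dot H^{1,r}(\Om)$ is complete under the norm $\|\nabla f\|_{L^r(\Om)}+\|f\|_{L^r(D)}$, and it has the closed subspaces
\begin{align*}
\dot H^{1,r}_0(\Om)&\equiv\{p\in\dot H^{1,r}(\Om);\ p|_{\pt\Om}=0\},\\
\dot X^r_\sigma(\Om)&\equiv\{\bm w\in\dot H^{1,r}(\Om);\ \dive\bm w=0,\ \bm w\cdot\bm\nu|_{\pt\Om}=0\},\\
\dot V^r_\sigma(\Om)&\equiv\{\bm w\in\dot H^{1,r}(\Om);\ \dive\bm w=0,\ \bm w\times\bm\nu|_{\pt\Om}=\bm 0\}.
\end{align*}
The closure of $C_0^\infty(\Om)$ in $\dot H^{1,r}(\Om)$ is denoted by $\widehat H^{1,r}_0(\Om)$. By Poincar\'e's inequality on $D$, it is also the completion of $C_0^\infty(\Om)$ under $\|\nabla p\|_{L^r}$. Next, let
\begin{align*}
L^r_\sigma(\Om)&\equiv\{\bm v\in L^r(\Om);\ (\bm v,\nabla\varphi)=0\text{ for all }\varphi\in C_0^\infty(\re^3)\},\\
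L^r_\tau(\Om)&\equiv\{\bm v\in L^r(\Om);\ (\bm v,\rot\bm\Phi)=0\text{ for all }\bm\Phi\in C_0^\infty(\re^3)\}.
\end{align*}
The first condition is the weak form of $\dive\bm v=0$, $\bm v\cdot\bm\nu|_{\pt\Om}=0$, and the second is that of $\rot\bm v=\bm 0$, $\bm v\times\bm\nu|_{\pt\Om}=\bm 0$. The harmonic fields thus form the closed subspaces
$$
X^r_\har(\Om)\equiv\{\bm h\in L^r_\sigma(\Om);\ \rot\bm h=\bm 0\},\qquad
V^r_\har(\Om)\equiv\{\bm h\in L^r_\tau(\Om);\ \dive\bm h=0\}
$$
of $L^r(\Om)$. Finally, $q_0$ is the harmonic function in $\Om$ that vanishes on $\pt\Om$ and tends to $1$ at infinity.

The following are Theorems 2.2 and 2.3 of \cite{HKSSY}.

\begin{thm}\label{thm:X}
Let $\Om$ satisfy the Assumption and let $1<r<\infty$. Each $\bm u\in L^r(\Om)$ has a decomposition \eqref{eq:dec} with $\bm h\in X^r_\har(\Om)$, $\bm w\in\dot V^r_\sigma(\Om)$, $p\in\dot H^{1,r}(\Om)$ and
\begin{equation}\label{eq:est}
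\|\bm h\|_{L^r}+\|\nabla\bm w\|_{L^r}+\|\nabla p\|_{L^r}\le C\|\bm u\|_{L^r},
\end{equation}
where $C=C(\Om,r)$. Any two decompositions of $\bm u$ in these classes have the same $\bm h$, $\rot\bm w$ and $\nabla p$.
\end{thm}

\begin{thm}\label{thm:V}
Let $\Om$ satisfy the Assumption, let $1<r<\infty$, and put
$$
P^r(\Om)\equiv
\begin{cases}
\dot H^{1,r}_0(\Om)&\text{if }1<r\le3/2\text{ or }3\le r<\infty,\\
\widehat H^{1,r}_0(\Om)&\text{if }3/2<r<3.
\end{cases}
$$
Each $\bm u\in L^r(\Om)$ has a decomposition \eqref{eq:dec} with $\bm h\in V^r_\har(\Om)$, $\bm w\in\dot X^r_\sigma(\Om)$ and $p\in P^r(\Om)$ which satisfies \eqref{eq:est}. If $(\tilde{\bm h},\tilde{\bm w},\tilde p)$ is any decomposition of $\bm u$ in these classes, then
\begin{equation}\label{eq:uniq}
\rot\bm w=\rot\tilde{\bm w},\qquad p-\tilde p=\lambda q_0,\qquad \bm h-\tilde{\bm h}=-\lambda\nabla q_0
\end{equation}
for some $\lambda\in\re$. If $1<r<3$, then $\lambda=0$.
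\end{thm}

\noindent
{\bf Remark.} In formula (2.14) of the preprint version of \cite{HKSSY}, the last two terms of \eqref{eq:uniq} are printed with the same sign. The signs must be opposite, because both triples represent $\bm u$.

\section{Preliminaries}

The elliptic $L^r$-results that we quote are Propositions \ref{pr:CZ} and \ref{pr:bdd}. Beyond them we use textbook facts on Sobolev spaces, harmonic functions, bounded operators and line integrals.

Let $E(x)\equiv(4\pi|x|)^{-1}$. We fix $\eta\in C_0^\infty(B_2)$ with $\eta=1$ on $B_1$, and put $\eta_n(x)\equiv\eta(x/n)$ and $\zeta\equiv1-\eta_{2R}$.

\subsection{The whole space}
The Calder\'on-Zygmund inequality \cite[Theorem 9.9]{GT} has the following standard form.

\begin{proposition}\label{pr:CZ}
For $f\in L^r(\re^3)$ there is $U\in W^{2,r}_\loc(\re^3)$ with $-\Delta U=f$ and $\nabla^2U\in L^r(\re^3)$.
\end{proposition}

Given $\bm u\in L^r(\re^3)$, solve $-\Delta\bm U=\bm u$ and put $\bm A\equiv\rot\bm U$, $\phi\equiv-\dive\bm U$. Then
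\begin{equation}\label{eq:whole}
\bm u=\rot\bm A+\nabla\phi,\qquad \dive\bm A=0,\qquad \bm A,\ \phi\in\dot H^{1,r}(\re^3).
\end{equation}
If $\dive\bm u=0$, then $\nabla\phi$ is harmonic and lies in $L^r(\re^3)$. Hence it vanishes, and $\bm u=\rot\bm A$.

\begin{lemma}\label{lem:dense}
Let $f\in\dot H^{1,r}(G)$, where $G=\Om$ or $G=\re^3$.

{\rm(i)} There are $f_n\in C_0^\infty(\re^3)$ with $\nabla f_n\to\nabla f$ in $L^r(G)$.

{\rm(ii)} If $r<3$, then $f-c\in L^{r_*}(G)$ for some constant $c$. Moreover, $\widehat H^{1,r}_0(\Om)=\dot H^{1,r}_0(\Om)\cap L^{r_*}(\Om)$.
\end{lemma}

\begin{proof}
After extending $f$ into $K$, we may take $G=\re^3$. Let $m_n$ be the mean of $f$ over $S_n\equiv\{n<|x|<2n\}$. By Poincar\'e's inequality and scaling,
$$
\|(f-m_n)\nabla\eta_n\|_{L^r}\le C\|\nabla f\|_{L^r(S_n)}\to0 .
$$
So we obtain (i) by mollifying $\eta_n(f-m_n)$.

Let $r<3$. By Sobolev's inequality, $f_n$ converges in $L^{r_*}$ to a function with the same gradient as $f$. The same inequality gives $\widehat H^{1,r}_0(\Om)\subset L^{r_*}(\Om)$. Conversely, if $p\in\dot H^{1,r}_0(\Om)\cap L^{r_*}(\Om)$, then $\eta_np\in W^{1,r}_0(\Om)$ converges to $p$ in $\dot H^{1,r}(\Om)$, since $\|p\nabla\eta_n\|_{L^r}\le\|\nabla\eta\|_{L^3}\|p\|_{L^{r_*}(S_n)}\to0$.
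\end{proof}

\subsection{Scalar harmonic functions}
A solenoidal field $\bm v\in L^r_\loc(\overline\Om)$ has the normal trace $\bm v\cdot\bm\nu\in W^{-1/r,r}(\pt\Om)$ defined by $\langle\bm v\cdot\bm\nu,\varphi\rangle=(\bm v,\nabla\varphi)$ for $\varphi\in C_0^\infty(\re^3)$. The same definition is used in bounded domains. For a harmonic function $f$ we write $\pt_\nu f\equiv\nabla f\cdot\bm\nu$. The fluxes of $\bm v$ are
$$
F_i(\bm v)\equiv\langle\bm v\cdot\bm\nu,1_{\Gamma_i}\rangle,\qquad F(\bm v)\equiv F_1(\bm v)+\dots+F_L(\bm v).
$$
Taking $\varphi=1$ near $\overline{K_i}$ and $\varphi=0$ near the other components of $\overline K$, we see that
\begin{equation}\label{eq:flux}
F_1(\bm v)=\dots=F_L(\bm v)=0\quad\text{if $\bm v\in L^r_\loc(\re^3)$ is solenoidal in all of $\re^3$.}
\end{equation}

For the next proposition see \cite{ADN} if $k\ge2$, and \cite{SS1,SS2} if $k=1$.

\begin{proposition}\label{pr:bdd}
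Let $G\subset\re^3$ be a bounded domain with smooth boundary, and let $k\ge1$ be an integer.

{\rm(i)} Each $g\in W^{k-1/r,r}(\pt G)$ is the trace of exactly one harmonic function in $W^{k,r}(G)$.

{\rm(ii)} An element $g\in W^{k-1-1/r,r}(\pt G)$ is the normal derivative of a harmonic function in $W^{k,r}(G)$ if and only if $\langle g,1\rangle=0$. This function is unique up to a constant.
\end{proposition}

Let $\cH^{k,r}$ be the space of harmonic functions in $\Om$ that belong to $W^{k,r}(D)$ and tend to $0$ at infinity. No integrability at infinity is imposed. For this reason the next lemma holds for every $r$ and needs no compatibility condition.

\begin{lemma}\label{lem:ext}
For every integer $k\ge1$, the maps $f\mapsto f|_{\pt\Om}$ and $f\mapsto\pt_\nu f$ are bijections from $\cH^{k,r}$ onto $W^{k-1/r,r}(\pt\Om)$ and $W^{k-1-1/r,r}(\pt\Om)$, respectively. Moreover:

{\rm(i)} For $f\in\cH^{1,r}$ we have $f=O(|x|^{-1})$, and $\nabla f\in L^r(\Om)$ if and only if $r>3/2$ or $F(\nabla f)=0$. If $F(\nabla f)=0$, then $\nabla f=O(|x|^{-3})$.

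{\rm(ii)} For $f\in\cH^{2,r}$ we have $\nabla f\in\dot H^{1,r}(\Om)$.
\end{lemma}

\begin{proof}
The set $\Om^*\equiv\{x/|x|^2;\ x\in\Om\}\cup\{0\}$ is a bounded smooth domain. For $f\in\cH^{k,r}$, the Kelvin transform $f^*(y)\equiv|y|^{-1}f(y/|y|^2)$ is harmonic in $\Om^*\setminus\{0\}$. It is $o(|y|^{-1})$ at the origin, so the singularity is removable. Thus $f\mapsto f^*$ identifies $\cH^{k,r}$ with the space of harmonic functions in $W^{k,r}(\Om^*)$, and the first bijection follows from Proposition \ref{pr:bdd}(i).

Taylor expansion of $f^*$ at the origin gives
$$
\nabla^m(f-cE)=O(|x|^{-2-m})\quad\text{as }|x|\to\infty,\qquad m=0,1,2,
$$
and $c=F(\nabla f)$ by the divergence theorem. Near infinity, $|x|^{-3}$ belongs to every $L^r$, while $|x|^{-2}$ does so exactly for $r>3/2$. This proves (i) and (ii). It also justifies Green's identity
\begin{equation}\label{eq:green}
\int_\Om|\nabla f|^2dx=\int_{\pt\Om}f\,\pt_\nu f\,dS\qquad\text{for }f\in\cH^{1,r}\cap C^\infty(\overline\Om).
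\end{equation}

It remains to treat the normal derivative. Let $\bm\nu^*$ be the outer normal of $\Om^*$. Since the inversion $y=x/|x|^2$ is conformal and $f(x)=|y|f^*(y)$,
$$
\pt_\nu f(x)=|y|^3\,(\pt_{\nu^*}f^*+af^*)(y),\qquad a(y)\equiv y\cdot\bm\nu^*/|y|^2 .
$$
For $k=1$ this follows by approximating the trace of $f^*$ by smooth functions. By Proposition \ref{pr:bdd}(ii), $\pt_{\nu^*}$ is a Fredholm operator of index zero from the harmonic functions in $W^{k,r}(\Om^*)$ to $W^{k-1-1/r,r}(\pt\Om^*)$. The map $f^*\mapsto af^*|_{\pt\Om^*}$ is compact between these spaces. So we need only prove injectivity. If $\pt_\nu f=0$, then $\pt_{\nu^*}f^*=-af^*$, and repeated use of Proposition \ref{pr:bdd}(ii) shows that $f^*$ is smooth up to the boundary. Now \eqref{eq:green} gives $f=0$.
\end{proof}

Since $k$ is arbitrary, smooth boundary data give solutions in $C^\infty(\overline\Om)$, and these do not depend on $r$. In particular, the capacitary potentials
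$$
Q\equiv\{q\in\cH^{1,r};\ q\text{ is constant on each }\Gamma_i\}
$$
form a space of dimension $L$. For $q\in Q$, \eqref{eq:green} reads $\|\nabla q\|_{L^2}^2=\sum_iq|_{\Gamma_i}F_i(\nabla q)$. Hence the map
\begin{equation}\label{eq:cap}
Q\ni q\mapsto(F_1(\nabla q),\dots,F_L(\nabla q))\in\re^L
\end{equation}
is injective, and therefore bijective. Let $e\in Q$ be the function equal to $1$ on $\pt\Om$. Then $q_0=1-e$ and $F(\nabla e)=\|\nabla e\|^2_{L^2}>0$. By Lemma \ref{lem:ext}(i),
\begin{equation}\label{eq:q0}
q_0\in\dot H^{1,r}_0(\Om)\quad\text{if and only if}\quad r>3/2 .
\end{equation}

\subsection{Orthogonality relations}

\begin{lemma}\label{lem:orth}
{\rm(i)} Let $p,\bm w\in\dot H^{1,r'}(\Om)$. Then $(\bm v,\nabla p)=0$ for $\bm v\in L^r_\sigma(\Om)$, and $(\bm v,\rot\bm w)=0$ for $\bm v\in L^r_\tau(\Om)$.

{\rm(ii)} If $p\in\dot H^{1,r}(\Om)$ is constant on each $\Gamma_i$, then $\nabla p\in L^r_\tau(\Om)$.

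{\rm(iii)} If $\bm w\in\dot V^r_\sigma(\Om)$, then $(\rot\bm w,\bm z)=0$ for all $\bm z\in L^{r'}(\Om)$ with $\rot\bm z=\bm 0$.
\end{lemma}

\begin{proof}
(i) follows from Lemma \ref{lem:dense}(i).

(ii) Extend $p$ to each $K_i$ by its value on $\Gamma_i$. This shows that the extension of $\nabla p$ by zero is a gradient in $\re^3$, and so its curl vanishes.

(iii) Suppose first that $\bm z$ has bounded support. The trace theorem gives $\theta\in W^{2,r}(\Om)$ with $\theta=0$ and $\pt_\nu\theta=\bm w\cdot\bm\nu$ on $\pt\Om$. Since $\bm w\times\bm\nu=\bm 0$, the field $\bm w-\nabla\theta$ has zero trace. Hence $\eta_n(\bm w-\nabla\theta)$ is a limit in $W^{1,r}(\Om)$ of fields in $C_0^\infty(\Om)$, and for large $n$
$$
(\rot\bm w,\bm z)=(\rot[\eta_n(\bm w-\nabla\theta)],\bm z)=0 .
$$
The choice $\bm z=\nabla\varphi$ with $\varphi\in C_0^\infty(\re^3)$ shows that $\rot\bm w\in L^r_\sigma(\Om)$.

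A general $\bm z$ is a gradient $\nabla g$ on the simply connected set $\{|x|>R\}$. Then $\zeta g\in\dot H^{1,r'}(\Om)$, so that $(\rot\bm w,\nabla(\zeta g))=0$ by (i). The remainder $\bm z-\nabla(\zeta g)$ is curl free and has bounded support, and the first case applies to it.
\end{proof}

\section{Construction of the vector potential}

\subsection{Potentials in $\dot X^r_\sigma(\Om)$}

\begin{thm}\label{thm:potX}
Let $\bm v\in L^r(\Om)$ be solenoidal with $F_1(\bm v)=\dots=F_L(\bm v)=0$. Then $\bm v=\rot\bm w$ for some $\bm w\in\dot X^r_\sigma(\Om)$.
\end{thm}

\begin{proof}
By Proposition \ref{pr:bdd}(ii) there are harmonic functions $f_i\in W^{1,r}(K_i)$ with $\nabla f_i\cdot\bm\nu=\bm v\cdot\bm\nu$ on $\Gamma_i$. Extend $\bm v$ to $K_i$ by $\nabla f_i$. The normal traces from the two sides agree, so the extension is solenoidal in $\re^3$. It therefore equals $\rot\bm A$ with $\bm A$ as in \eqref{eq:whole}. Since $\bm A\cdot\bm\nu\in W^{1-1/r,r}(\pt\Om)$, Lemma \ref{lem:ext} gives $\chi\in\cH^{2,r}$ with $\pt_\nu\chi=\bm A\cdot\bm\nu$. By part (ii) of that lemma, $\bm w\equiv\bm A-\nabla\chi$ belongs to $\dot X^r_\sigma(\Om)$.
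\end{proof}

\subsection{Potentials in $\dot V^r_\sigma(\Om)$}
As $\overline K$ is a compact manifold with boundary, the homology group $H_1(K;\re)$ is spanned by finitely many smooth closed curves $\gamma_1,\dots,\gamma_N$ in $K$, where $N=0$ is allowed. A smooth curl free field in $K$ is a gradient as soon as its circulations along these curves vanish.

Let $\rho$ be a radial mollifier whose support has radius less than the distance from the curves to $\pt K$. Define the currents and their magnetic fields by
$$
\bm j_l(x)\equiv\oint_{\gamma_l}\rho(x-y)\,d\bm y,\qquad \bm b_l\equiv\rot(E*\bm j_l),\qquad l=1,\dots,N.
$$
Then $\bm j_l\in C_0^\infty(K)$, and
\begin{equation}\label{eq:current}
(\bm A,\bm j_l)_{\re^3}=\oint_{\gamma_l}(\rho*\bm A)\cdot d\bm y\qquad\text{for all }\bm A\in L^1_\loc(\re^3).
\end{equation}
Inserting gradients and constant vectors for $\bm A$, we find that $\dive\bm j_l=0$ and $\int\bm j_l\,dx=0$. Hence $\bm b_l\in C^\infty(\re^3)$ satisfies
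$$
\dive\bm b_l=0,\qquad\rot\bm b_l=\bm j_l,\qquad\bm b_l=O(|x|^{-3}).
$$
It follows that
\begin{equation}\label{eq:recip}
(\bm A,\bm j_l)_{\re^3}=(\rot\bm A,\bm b_l)_{\re^3}\qquad\text{for all }\bm A\in\dot H^{1,r}(\re^3).
\end{equation}
Indeed, for $\bm A\in C_0^\infty(\re^3)$ this is an integration by parts. Both sides are bounded by $C\|\nabla\bm A\|_{L^r(\re^3)}$, the left one by Poincar\'e's inequality and $\int\bm j_l\,dx=0$. So Lemma \ref{lem:dense}(i) gives the general case.

Let $\chi_l\in\cH^{1,r}\cap C^\infty(\overline\Om)$ solve $\pt_\nu\chi_l=\bm b_l\cdot\bm\nu$. By \eqref{eq:flux} we have $F(\nabla\chi_l)=0$, whence $\nabla\chi_l=O(|x|^{-3})$. Since $\bm j_l$ vanishes in $\Om$,
\begin{equation}\label{eq:hl}
\bm h_l\equiv\bm b_l-\nabla\chi_l\in X^s_\har(\Om)\qquad\text{for all }1<s<\infty .
\end{equation}

\begin{thm}\label{thm:potV}
Let $\bm v\in L^r_\sigma(\Om)$ satisfy $(\bm v,\bm h_l)=0$ for $l=1,\dots,N$. Then $\bm v=\rot\bm w$ for some $\bm w\in\dot V^r_\sigma(\Om)$.
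\end{thm}

\begin{proof}
The extension of $\bm v$ by zero is solenoidal in $\re^3$, so it equals $\rot\bm A$ with $\bm A$ as in \eqref{eq:whole}. In $K$ we have $\rot\bm A=\bm 0$ and $\dive\bm A=0$. Thus $\bm A$ is harmonic there, and $\rho*\bm A=\bm A$ on $\gamma_l$ by the mean value property. By \eqref{eq:current}, \eqref{eq:recip} and Lemma \ref{lem:orth}(i),
$$
\oint_{\gamma_l}\bm A\cdot d\bm y=(\bm A,\bm j_l)_{\re^3}=(\bm v,\bm b_l)=(\bm v,\bm h_l)+(\bm v,\nabla\chi_l)=0 .
$$
Hence $\bm A=\nabla f$ in $K$. As $K$ is bounded and smooth and $\bm A\in W^{1,r}(K)$, we have $f\in W^{2,r}(K)$.

By Lemma \ref{lem:ext} there is $\chi\in\cH^{2,r}$ with $\chi=f$ on $\pt\Om$. The field $\bm w\equiv\bm A-\nabla\chi\in\dot H^{1,r}(\Om)$ satisfies $\rot\bm w=\bm v$ and $\dive\bm w=0$. The traces of $\bm A$ from $\Om$ and from $K$ coincide, and $f$ and $\chi$ have the same tangential derivatives on $\pt\Om$. Therefore $\bm w\times\bm\nu=(\nabla f-\nabla\chi)\times\bm\nu=\bm 0$.
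\end{proof}

\section{Construction of the scalar potential}

In the first two lemmas we extend the given field $\bm u\in L^r(\Om)$ by zero and write $\bm u=\rot\bm A+\nabla\phi$ as in \eqref{eq:whole}. By \eqref{eq:flux}, all fluxes of $\rot\bm A$ vanish.

\begin{lemma}\label{lem:neu}
For $\bm u\in L^r(\Om)$ there is $p\in\dot H^{1,r}(\Om)$ with $\bm u-\nabla p\in L^r_\sigma(\Om)$.
\end{lemma}

\begin{proof}
Let $\chi\in\cH^{1,r}$ solve $\pt_\nu\chi=(\rot\bm A)\cdot\bm\nu$. Then $F(\nabla\chi)=0$, so that $\nabla\chi\in L^r(\Om)$. For $p\equiv\phi+\chi$, the field $\bm u-\nabla p=\rot\bm A-\nabla\chi$ is solenoidal and has zero normal trace.
\end{proof}

\begin{lemma}\label{lem:dir}
For $\bm u\in L^r(\Om)$ there are $\bm h\in V^r_\har(\Om)\cap\nabla Q$ and $p\in P^r(\Om)$ such that $\bm v\equiv\bm u-\bm h-\nabla p$ is solenoidal and $F_1(\bm v)=\dots=F_L(\bm v)=0$.
\end{lemma}

\begin{proof}
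Let $\psi\in\cH^{1,r}$ be equal to $\phi$ on $\pt\Om$. Since \eqref{eq:cap} is bijective, there is $q\in Q$ with $F_i(\nabla q)=F_i(\nabla\psi)$ for all $i$. Put $\mu\equiv F(\nabla\psi)/F(\nabla e)$ and
$$
\bm h\equiv\nabla(q-\mu e),\qquad p\equiv\phi-(\psi-\mu e)-\mu .
$$
The gradients of $q-\mu e$ and of $\psi-\mu e$ have total flux zero, so they lie in $L^r(\Om)$. Hence $p\in\dot H^{1,r}_0(\Om)$, and $\bm h\in V^r_\har(\Om)$ by Lemma \ref{lem:orth}(ii). The field
$$
\bm v=\rot\bm A+\nabla(\psi-q)
$$
is solenoidal, and all its fluxes vanish. This proves the lemma unless $3/2<r<3$.

In that case, choose $c$ with $p-c\in L^{r_*}(\Om)$. Since $e=O(|x|^{-1})$ and $r_*>3$, we have $p-cq_0=(p-c)+ce\in L^{r_*}(\Om)$. By \eqref{eq:q0} and Lemma \ref{lem:dense}(ii), $p-cq_0\in\widehat H^{1,r}_0(\Om)$. By \eqref{eq:q0} and Lemma \ref{lem:orth}(ii), $\nabla q_0=-\nabla e\in V^r_\har(\Om)$. So we replace $(\bm h,p)$ by $(\bm h+c\nabla q_0,\,p-cq_0)$, which leaves $\bm v$ unchanged.
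\end{proof}

\begin{lemma}\label{lem:ker}
If $p\in P^r(\Om)$ is harmonic, then $p=\lambda q_0$ for some $\lambda\in\re$. If $r<3$, then $\lambda=0$.
\end{lemma}

\begin{proof}
Since $\nabla p\in L^r(\Om)$ is harmonic, it tends to zero at infinity by the mean value property. We have $g\equiv-\Delta(\zeta p)\in C_0^\infty(\re^3)$. The function $\zeta p-E*g$ is harmonic in $\re^3$ and its gradient tends to zero, so it is a constant $\lambda$. Thus $p-\lambda q_0$ belongs to $\cH^{1,r}$ and has zero trace. By Lemma \ref{lem:ext} it vanishes.

For $r\le3/2$ we have $q_0\notin P^r(\Om)$ by \eqref{eq:q0}. For $3/2<r<3$ the same is true because $P^r(\Om)\subset L^{r_*}(\Om)$, whereas $q_0\to1$ at infinity.
\end{proof}

\section{Proof of the Main Theorems \ref{thm:X} and \ref{thm:V}}

\subsection{Proof of Theorem \ref{thm:X}}
Let $\bm u\in L^r(\Om)$ and take $p$ from Lemma \ref{lem:neu}. By \eqref{eq:hl}, the span of $\bm h_1,\dots,\bm h_N$ lies in $L^2(\Om)\cap L^{r'}(\Om)\cap X^r_\har(\Om)$. Choose an $L^2$-orthonormal basis $\{\bm k_m\}$ of this span and put
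$$
\bm h\equiv\sum_m(\bm u-\nabla p,\bm k_m)\,\bm k_m .
$$
Then Theorem \ref{thm:potV} applies to $\bm u-\nabla p-\bm h$ and yields \eqref{eq:dec}.

We have shown that the bounded linear map $(\bm h,\bm w,p)\mapsto\bm h+\rot\bm w+\nabla p$ sends the Banach space $X^r_\har(\Om)\times\dot V^r_\sigma(\Om)\times\dot H^{1,r}(\Om)$ onto $L^r(\Om)$. By the open mapping theorem, every $\bm u$ has a preimage of norm at most $C(\Om,r)\|\bm u\|_{L^r}$. This gives \eqref{eq:est}.

For uniqueness, let $(\bm a_1,\bm a_2,\bm a_3)=(\bm h,\rot\bm w,\nabla p)$ be the summands of a decomposition of $\bm 0$. Take any $\bm u'\in L^{r'}(\Om)$ and write $\bm u'=\bm a_1'+\bm a_2'+\bm a_3'$ by the existence part for $r'$, with the summands in the same order. Lemma \ref{lem:orth}(i) and (iii), applied with $r$ and with $r'$, give $(\bm a_i,\bm a_j')=0$ for $i\ne j$. Therefore
$$
(\bm a_i,\bm u')=(\bm a_i,\bm a_i')=(\bm a_1+\bm a_2+\bm a_3,\bm a_i')=0 .
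$$
As $\bm u'$ is arbitrary, $\bm a_1=\bm a_2=\bm a_3=\bm 0$. \qed

\subsection{Proof of Theorem \ref{thm:V}}
Lemma \ref{lem:dir} and Theorem \ref{thm:potX} give \eqref{eq:dec}. The open mapping theorem, now on $V^r_\har(\Om)\times\dot X^r_\sigma(\Om)\times P^r(\Om)$, gives \eqref{eq:est}.

Suppose that $\bm h+\rot\bm w+\nabla p=\bm 0$ in these classes. Take any $\bm u'\in L^{r'}(\Om)$ and write $\bm u'=\bm h'+\rot\bm w'+\nabla p'$ by the existence part for $r'$. By Lemma \ref{lem:orth}(ii), $\bm h+\nabla p\in L^r_\tau(\Om)$ and $\bm h'+\nabla p'\in L^{r'}_\tau(\Om)$. Hence Lemma \ref{lem:orth}(i) gives
$$
(\rot\bm w,\bm u')=(\rot\bm w,\bm h'+\nabla p')-(\bm h+\nabla p,\rot\bm w')=0 .
$$
Thus $\rot\bm w=\bm 0$ and $\nabla p=-\bm h$. In particular, $p$ is harmonic. By Lemma \ref{lem:ker}, $p=\lambda q_0$ and $\bm h=-\lambda\nabla q_0$, with $\lambda=0$ if $r<3$. Applied to the difference of two decompositions, this is \eqref{eq:uniq}. \qed

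\medskip
We close with a consequence for the harmonic fields themselves. Apply the above constructions to a field $\bm u$ in $X^r_\har(\Om)$ or in $V^r_\har(\Om)$, and compare the result with the trivial decomposition $(\bm u,\bm 0,0)$. The uniqueness assertions give
$$
X^r_\har(\Om)=\operatorname{span}\{\bm h_1,\dots,\bm h_N\},\qquad V^r_\har(\Om)=\nabla Q\cap L^r(\Om).
$$
So the first space is finite dimensional and independent of $r$. By Lemma \ref{lem:ext}(i), the second has dimension $L-1$ for $r\le3/2$ and $L$ for $r>3/2$. These facts are due to \cite{HKSSY2}.

\end{document}
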